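\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\title{On long time dynamics of KdV with viscous and local perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the equation
\[u_t+u_{xxx}-6uu_x=\e\big(\nu u_{xx}+\Pi g(x,u)+f(u)\big),\qquad x\in\mathbb R/\mathbb Z,\]
for zero-mean $u$. Here $\nu\ge0$, $g$ is any analytic function, $\Pi$ removes the mean value, and the analytic operator $f$ gains more than half a derivative. We prove that, for typical initial data of any size, the KdV actions follow the averaged equation on time intervals of order $\e^{-1}$ and the angles become equidistributed. Neither a quasi-invariant measure nor an a priori bound is assumed. In particular, the averaging principle holds for the KdV--Burgers equation with Gaussian initial data.
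\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

In \cite{H2} Huang proved an averaging theorem for perturbations of the periodic KdV equation of order at most zero. His hypothesis is that the perturbed flow has an $\e$-quasi-invariant measure, that is, a measure which it distorts by a bounded factor during times of order $\e^{-1}$. In this paper we prove averaging without that hypothesis for
\begin{equation}\label{eq}
u_t+u_{xxx}-6uu_x=\e\big(\nu u_{xx}+\Pi g(x,u)+f(u)\big),\quad x\in\T=\mathbb R/\mathbb Z,\quad\int_\T u\,dx=0,
\end{equation}
where $\Pi v=v-\int_\T v\,dx$. Put $k_n=2\pi n$ and $e_n=e^{ik_nx}$. Let $H^q$ be the space of real functions $u=\sum_{n\ne0}u_ne_n$ with $\|u\|_q^2=\sum|k_n|^{2q}|u_n|^2<\infty$. We fix an integer $p\ge3$ and a number $\zeta\in(\frac12,1]$.
\smallskip

\noindent{\bf Assumption A.} {\it The constant $\nu$ is non-negative, $g$ is real analytic on $\T\times\mathbb R$, and $f:H^q\to H^{q+\zeta}$ is analytic for $q=p-1$ and $q=p$.}
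\smallskip

Let $z=\Psi(u)$ be the Birkhoff coordinates of KdV, normalized by $d\Psi(0)=\mathrm{id}$ (see Section 1). The actions and angles are $I_n=|z_n|^2/k_n$ and $\varphi_n=\operatorname{Arg}z_n$, $n\ge1$. Actions belong to the positive cone $h^q_{I+}$ of the space $h^q_I$ with the norm $|I|^\sim_q=2\sum k_n^{2q+1}|I_n|$. In the slow time $\tau=\e t$ they satisfy $\dot I_n=-2\nu k_n^2I_n+F_n(z)$, with $F_n$ given by \eqref{Fn} below. The averaged equation is
\begin{equation}\label{av}
\dot J_n=-2\nu k_n^2J_n+\langle F_n\rangle(J),\qquad J(0)=I(u_0),
\end{equation}
where $\langle\cdot\rangle$ is the average in $\varphi\in\T^\infty$ with respect to the Haar measure $d\varphi$. It has a unique solution in $h^p_{I+}$ on a maximal interval $[0,\mathcal T(u_0))$, see Lemma \ref{wp}.

We now say which initial data are typical. Fix $\alpha\in(\frac12,\zeta)$ and numbers $\sigma_n=\sigma_{-n}$ such that $\sigma_n|n|^{p+\alpha}$ lies between two positive constants. Let $\xi_n=\bar\xi_{-n}$, $n\ge1$, be standard complex Gaussian variables and $\ell$ a standard real one, all independent. Denote by $\gamma$ the law of
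\begin{equation}\label{data}
e^{\ell}\sum_{n\neq0}\sigma_n\xi_ne_n .
\end{equation}
This measure has full support in $H^p$. Put $\bar g(u)=\int_\T g_u(x,u(x))\,dx$.

\begin{theorem}\label{main}
Let Assumption A hold, let $T>0$, and let $\mu$ be a probability measure on $H^p$, absolutely continuous with respect to $\gamma$. Put $\Omega_T=\{u_0:\mathcal T(u_0)>T\}$.

(i) For any $\rho>0$ and $q<p+\alpha-\frac12$ there are Borel sets $\Gamma^\e\subset\Omega_T$ with $\lim_{\e\to0}\mu(\Omega_T\setminus\Gamma^\e)=0$ and the following property. If $u_0\in\Gamma^\e$, then the solution $u^\e$ of \eqref{eq} with $u^\e(0)=u_0$ exists in $H^p$ for $0\le t\le T/\e$, and
\[|I(u^\e(\tau/\e))-J(\tau)|^\sim_q\le\rho,\qquad0\le\tau\le T.\]

(ii) For each $b\in C(\T^\infty)$,
\[\frac1T\int_0^Tb\big(\varphi(u^\e(\tau/\e))\big)\,d\tau\to\int_{\T^\infty}b\,d\varphi\quad\text{as }\e\to0,\]
in $\mu$-measure on $\Omega_T$.

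If $\bar g$ is constant, the same is true with $\ell=0$ in \eqref{data}, that is, with a Gaussian measure $\gamma$.
\end{theorem}

\begin{corollary}\label{cor}
Let $u_0=\sum\sigma_n\xi_ne_n$ and $f_0\in H^{p+1}$.

1) For the KdV--Burgers equation $u_t+u_{xxx}-6uu_x=\e(\nu u_{xx}+f_0(x))$, $\nu>0$, we have $\mathcal T=\infty$ almost surely. So (i) and (ii) hold for every $T$, with probability tending to one. The curve $J$ does not depend on $f_0$.

2) The same is true for $u_t+u_{xxx}-6uu_x=\e(-\varkappa u+f_0(x))$, and there $J(\tau)=e^{-2\varkappa\tau}I(u_0)$.
\end{corollary}

\begin{remark}
1) If $\nu=0$ and $g=0$, then on $\Gamma^\e$ the difference $I-J$ is bounded in $h_I^{p+\zeta/2}$, by \eqref{Fn}. By interpolation, (i) then holds for all $q<p+\zeta/2$, which is the range in \cite{H2}.

2) We obtain no rate of convergence. We also do not treat general non-local operators $f$ with $\zeta\le\frac12$; for them the conditional theorem of \cite{H2} is not superseded.
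\end{remark}

The closest earlier results are those of \cite{H1,H2}. Apart from two linear Hamiltonian examples, the quasi-invariance hypothesis is verified there only for smoothing perturbations. The required gain is more than one derivative in the Birkhoff coordinates in \cite{H1}, and two derivatives in \cite{H2}. Viscosity is outside the scope of that approach. The KdV--Burgers flow maps $H^p$ into a space of smoother functions, which is a null set for the Gaussian and Gibbs measures of \cite{H1,H2}.

Dissipation is the first example in the discussion of averaging in the survey \cite[Section 4.2]{HK}. With an added non-degenerate white noise it was treated by Kuksin and Piatnitski \cite{KuP} and by Kuksin \cite{Ku}. To our knowledge, the deterministic viscous case has remained open. The stability theorems of \cite{KMo,H3} concern Hamiltonian perturbations near finite-gap tori.

As in \cite{H1,H2}, we follow Anosov's scheme \cite{An}, which requires that typical solutions spend little time near resonances. Viscosity contracts the phase volume at an infinite rate. We show that this contraction is absorbed by the high modes, in the following sense. At time $\tau$ the $n$-th mode is a function of the lower modes, up to a remainder of modulus close to $\sigma_n|\xi_n|e^{-\nu\tau k_n^2}$ (times a factor common to all modes). This function is $O(\e)$. It is defined by a boundary value problem in imaginary time, where the dispersion $k_n^3$ dominates the dissipation $k_n^2$. Subtracting these functions is a triangular change of variables, so it preserves volume. As a result, the law of the solution is dominated by an explicit measure, up to a displacement of size $O(\e)$ (Proposition \ref{dom}).

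Several tools are borrowed. Slaving high modes to low ones is the idea of approximate inertial manifolds \cite{FMT}. Exponentially accurate slow manifolds of analytic systems go back to Neishtadt \cite{Ne} (see also \cite{KW}), and complex time is used to study slow manifolds in \cite{Le}. The corrector in Lemma \ref{kato} comes from Kato's smoothing effect \cite{Ka}; modified energies serve a similar purpose in \cite{PTV}. Lemma \ref{wp} uses the idea of Kuksin's effective equation \cite{Ku}. The case $\nu=0$ in Section 4 follows Cruzeiro \cite{Cr}, and Galerkin approximations are used as in \cite{Zh,H2}.

In Section 1 we bring \eqref{eq} to a convenient form. Section 2 treats the averaged equation. In Section 3 we deduce Theorem \ref{main} from Proposition \ref{dom}, which is proved in Section 4.
\smallskip

\noindent{\bf Agreements.} An analytic map is one that extends holomorphically to a complex neighbourhood of the real space. Its derivatives are then bounded on a uniform neighbourhood of each compact set. We write $\partial^{-1}$ for $\partial_x^{-1}\Pi$, and $P_{<n}$, $P_{\ge n}$, etc.\ for the projections on the modes $|m|<n$, $|m|\ge n$. A dot denotes $d/d\tau$. The parameter $\e$ is small, and constants $C$ never depend on it.

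\section{Preliminaries on the KdV equation}

\subsection{Birkhoff coordinates}
We compose the usual Birkhoff map with the inverse of its differential at zero. Its values then become functions $z=\sum z_ne_n$.

\begin{theorem}\label{bir}
There is a symplectic map $\Psi$ with the following properties.

(i) \cite{KP} For each integer $q\ge0$ it is an analytic diffeomorphism of $H^q$, and $\|\Psi(u)\|_0=\|u\|_0$. It transforms KdV to $\partial_tz_n=iW_n(I)z_n$, where $W_{-n}=-W_n$, and $W_n=k_n^3-6I_n+O(|I|^2)$ near $I=0$ for $n\geq1$.

(ii) \cite{KST} The maps $\psi=\Psi-\mathrm{id}$ and $\phi=\Psi^{-1}-\mathrm{id}$ are analytic from $H^q$ to $H^{q+1}$, and bounded on bounded sets.

(iii) \cite[Theorem 1.2]{KM} The functions $\omega_n=W_n-k_n^3$ are analytic on a common complex neighbourhood of $H^0$, and $\omega_n=O(1/n)$ locally uniformly there.
\end{theorem}

We write $\Phi=\Psi^{-1}$. By (iii), the map $D_0(z)=\sum i\omega_n(z)z_ne_n$ is analytic from $H^q$ to $H^{q+1}$. Translations in $x$ form the Hamiltonian flow of $\frac12\|u\|_0^2$. So, by (i), $\Psi$ commutes with them.

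\subsection{Equation \eqref{eq} in the Birkhoff coordinates}
Below $q\in\{p-1,p\}$, $u=\Phi(z)$, and $\tilde g(x,u)=g(x,u)+2\nu u^2$.

\begin{lemma}\label{zeq}
For curves that are continuous in $H^p$ and $C^1$ in $H^{p-3}$, equation \eqref{eq} is equivalent to
\begin{equation}\label{z}
z_t=-z_{xxx}+D_0(z)+\e\big(\nu z_{xx}+R(z)\big),\qquad R(z)=\Pi\tilde g(x,u)+S(z),
\end{equation}
where $S:H^q\to H^{q+\zeta}$ is analytic.
\end{lemma}

\begin{proof}
By density it suffices to check the identities below for smooth $z$. Put $Q_2=d^2\phi(z)[z_x,z_x]$ and $Q_3=d^3\phi(z)[z_x,z_x,z_x]$. Both are analytic maps $H^q\to H^q$, by Theorem \ref{bir}(ii) at the level $q-1$. Differentiating $\phi(z(\cdot+a))=\phi(z)(\cdot+a)$ in $a$, we get
\begin{gather*}
\phi(z)_{xx}=d\phi[z_{xx}]+Q_2,\qquad (Q_2)_x=2d^2\phi[z_x,z_{xx}]+Q_3,\\
\phi(z)_{xxx}-d\phi[z_{xxx}]=3d^2\phi[z_x,z_{xx}]+Q_3=\tfrac32(Q_2)_x-\tfrac12Q_3 .
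\end{gather*}
The map $\Phi$ conjugates the two forms of KdV: $d\Phi[-z_{xxx}+D_0]=-u_{xxx}+3(u^2)_x$. Hence the left-hand side of the last line also equals $3(u^2)_x-d\Phi[D_0]$. Therefore
\[Q_2=2\Pi u^2+\partial^{-1}\big(\tfrac13Q_3-\tfrac23d\Phi[D_0]\big),\]
and the last term is analytic from $H^q$ to $H^{q+1}$. Since $u_{xx}=d\Phi[z_{xx}]+Q_2$, we obtain \eqref{z} with $R=(\mathrm{id}+d\psi(u))[\nu Q_2+\Pi g+f]$. The operator $d\psi(u)$ gains one derivative, so $R$ has the stated form.
\end{proof}

Thus \eqref{z} is a semilinear equation, locally well posed in $H^p$, and
\begin{equation}\label{Fn}
F_n(z)=2k_n^{-1}\Re\big(\bar z_nR_n(z)\big).
\end{equation}
Next we remove the term of order zero. Put
\[A=\partial^{-1}\tilde g_u(x,u),\qquad h(z)=\tfrac13\partial^{-3}(Au_x),\qquad y=z-\e h(z).\]
The map $h:H^q\to H^{q+2}$ is analytic.

\begin{lemma}\label{kato}
Let $K\subset H^p$ be compact and convex, and let $O_r$ be its open complex $r$-neighbourhood in $H^p$. There is $r>0$ such that, for small $\e$, the map $z\mapsto y$ has an inverse on $O_{4r}$ and transforms \eqref{z} to
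\begin{equation}\label{y}
y_t=-y_{xxx}+\e\nu y_{xx}+D_0(y)+\e c(y)y+\e B(y),\qquad c(y)=\bar g(u).
\end{equation}
The scalar $c$ and the map $B$ are holomorphic on $O_{4r}$ and real for real $y$. For $q=p-1,p$ they are bounded there together with their first two derivatives, uniformly in $\e$, as maps $H^q\to\mathbb C$ and $H^q\to H^{q+\zeta}$. The same holds for $(\omega_n):H^q\to l^\infty$ and $h:H^q\to H^{q+2}$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t+\partial_x^3-\e\nu\partial_x^2$. Along a solution,
\[\mathcal L(Au_x)=3A_xu_{xxx}+A(\mathcal Lu)_x+(\mathcal LA)u_x+3A_{xx}u_{xx}-2\e\nu A_xu_{xx}.\]
Here $\mathcal Lu=6uu_x+\e(\Pi g+f)$, and $A_t=\partial^{-1}(\tilde g_{uu}u_t)$ with $u_t$ given by \eqref{eq}. Since $q\ge2$, every term except the first is an analytic function of $u\in H^q$ with values of Sobolev regularity $q-2$.

We have $A_x=\tilde g_u-\bar g$, because $u$ has zero mean. So $A_xu_{xxx}=\partial_x^3(\tilde g-\bar gu)$ up to terms of the same kind. Thus $\mathcal Lh-\Pi\tilde g+\bar gu$ is analytic from $H^q$ to $H^{q+1}$. By \eqref{z},
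\[\mathcal Ly=D_0(z)+\e\bar g(u)u+\e S_1(z),\]
with $S_1:H^q\to H^{q+\zeta}$ analytic and polynomial in $\e$.

The contraction principle inverts $z\mapsto y$ on a complex neighbourhood of $K$, in $H^{p-1}$ and in $H^p$. There $u-y=\phi(z)+\e h(z)$ and $\e^{-1}(D_0(z)-D_0(y))$ are uniformly bounded in $H^{q+1}$. This gives \eqref{y}. Cauchy's inequalities give the bounds on derivatives.
\end{proof}

\section{The averaged equation}

The torus $\T^\infty$ acts on $H^p$ by the rotations $(\theta\cdot z)_n=e^{i\theta_n}z_n$, $n\ge1$.

\begin{lemma}\label{wp}
Equation \eqref{av} has a unique maximal solution $J\in C([0,\mathcal T),h^p_{I+})$. It depends continuously on $J(0)$, and $\mathcal T$ is lower semicontinuous. Each $J_n$ vanishes either identically or nowhere. If $\nu>0$ and $\mathcal T<\infty$, then $J$ is unbounded.
\end{lemma}

\begin{proof}
Put $R^0(v)=\int(-\theta)\cdot R(\theta\cdot v)\,d\theta$. Orbits of $\T^\infty$ are compact, so $R^0$ is locally Lipschitz on $H^q$, $q=p-1,p$. It commutes with rotations, so $R_n^0(v)=0$ if $v_n=0$. Hence $|R^0_n(v)|\le C_n|v_n|$ on compact sets.

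Let $v_{\pm n}=\sqrt{k_nJ_n}$. Then $\langle F_n\rangle(J)=2k_n^{-1}v_n\Re R^0_n(v)$, which is $O(J_n)$. This proves the claim about zeros, and shows that \eqref{av} is equivalent to
\[\dot v_n=-\nu k_n^2v_n+\Re R^0_n(v).\]
The latter is a semilinear equation in $H^p$ which preserves the signs of the $v_n$. So it is locally well posed.

Suppose that $\nu>0$, $\mathcal T<\infty$ and $v$ is bounded in $H^p$. Then $v$ stays in a compact subset of $H^{p-1}$, so $R^0(v)$ is bounded in $H^{p-1}$. By the smoothing property of the heat semigroup, $v(\tau)$ converges in $H^p$ as $\tau\to\mathcal T$. This contradicts maximality.
\end{proof}

\section{Proof of the main theorem}

Fix $\beta\in(\frac12,\alpha)$ such that $p_1:=p+\beta-\frac12$ exceeds the exponent $q$ in Theorem \ref{main}. We may assume $q\ge p$. Note that $\gamma(H^{p_1})=1$. Let $\gamma_\tau$ be the law of
\[e^{\ell}\sum_{n\ne0}\sigma_ne^{-\nu\tau k_n^2}\xi_ne_n .\]
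In the Gaussian version of the theorem, replace $\ell$ here by $\bar g\tau$. For $\Sigma\subset H^p$ let $\Sigma^\delta$ be its closed $\delta$-neighbourhood. From now on, solutions are written as functions of $\tau$.

\begin{proposition}\label{dom}
Let $K$ be a closed ball of $H^{p_1}$ centred at zero, and let $T,\rho>0$. There is $C$ such that, for all small $\e$, all $\tau\in[0,T]$ and all closed $\Sigma\subset H^p$, solutions of \eqref{z} satisfy
\[\gamma\{z(0):\ z([0,\tau])\subset K,\ z(\tau)\in\Sigma\}\le\rho+C\gamma_\tau(\Sigma^{C\e}).\]
\end{proposition}

We need two more facts about these measures.

\begin{lemma}\label{null}
(a) The measures $\Psi_*\gamma$ and $\gamma$ are equivalent.

(b) If $l\ne0$ is a finitely supported integer vector, then $\gamma_\tau\{l\cdot W=0\}=0$.
\end{lemma}

\begin{proof}
It suffices to argue for fixed $\ell$, when the measures are Gaussian.

(a) Ramer's theorem \cite{Ra,Bo} concerns a Gaussian measure with Cameron--Martin space $H$ and a homeomorphism $\mathrm{id}+\psi$, where $\psi$ is a $C^1$ map into $H$. It states that the image measure is equivalent to the original one if $d\psi|_H$ is continuous in the Hilbert--Schmidt norm and $\mathrm{id}+d\psi$ is everywhere invertible on $H$. Here $H=H^{p+\alpha}$ and $\psi:H^p\to H^{p+1}\subset H$. The embedding $H\subset H^p$ is Hilbert--Schmidt, so the theorem applies.

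(b) By Theorem \ref{bir}(i), the analytic function $l\cdot W$ is non-zero at some trigonometric polynomial $z^0$. For large $m$, with probability close to one, it is also non-zero at $z^0+P_{>m}z$. For each such tail, its zeros in the first $m$ modes form a Lebesgue null set. Apply Fubini's theorem and let $m\to\infty$.
\end{proof}

By (a), it suffices to prove the theorem when $z_0=\Psi(u_0)$ has the law $\gamma$.

\subsection{Proof of assertion (i)}
Let $K_0\subset\Psi(\Omega_T)$ be compact in $H^p$ and bounded in $H^{p_1}$. Such sets exhaust $\Psi(\Omega_T)$ up to a null set. The set
\[\{z:\ I(z)=J(\tau)\text{ for some }z_0\in K_0,\ \tau\le T\}\]
is compact. Let $K_1$ be its closed convex hull, and let $r_1$ be given by Lemma \ref{kato} for $K_1$. For $z_0\in K_0$ let $\tau_\e$ be the first time when $\dist(z,K_1)=r_1$, or $T$ if this does not happen earlier.

Since $W_n$ is real, \eqref{y} gives $|y_n(\tau)|\le C|y_n(0)|+C\int_0^\tau|B_n|\,d\tau'$ for $\tau\le\tau_\e$. As $p_1<p+\zeta$, the curves $z([0,\tau_\e])$ lie in a ball $K$ of $H^{p_1}$ which does not depend on $\e$ and $z_0\in K_0$. This ball is compact in $H^p$.

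\begin{lemma}\label{erg}
For each continuous function $\mathcal F$ on $K$,
\[\sup_{\tau\le\tau_\e}\Big|\int_0^\tau\big(\mathcal F(z)-\langle\mathcal F\rangle(I(z))\big)\,d\tau'\Big|\to0\]
in $\gamma$-measure on $K_0$.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem we may assume that $\mathcal F$ is a monomial in the $z_n$, $\bar z_n$. Its dependence on the angles is $e^{il\cdot\varphi}$, and only $l\ne0$ matters. Then $\langle\mathcal F\rangle=0$. Put $\Omega=l\cdot W(z(\tau))$. We have $\dot{\mathcal F}=i\e^{-1}\Omega\mathcal F+O(1)$. Also $\dot\Omega=O(1)$, since $W$ depends only on the actions. So for $\kappa>0$,
\[\mathcal F=\frac{\kappa^2\mathcal F}{\Omega^2+\kappa^2}+\frac d{d\tau}\,\frac{\e\,\Omega\mathcal F}{i(\Omega^2+\kappa^2)}+O_\kappa(\e).\]
Therefore the supremum is at most
\[C\kappa+C_\kappa\e+C\,\mathrm{Mes}\{\tau\le\tau_\e:|\Omega|\le\sqrt\kappa\}.\]
Integrate the last measure over $K_0$ and use Proposition \ref{dom}. As $\e\to0$, the upper limit of the integral is at most
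\[\rho T+C_\rho\int_0^T\gamma_\tau\{|l\cdot W|\le\sqrt\kappa\}\,d\tau .\]
Let $\kappa\to0$, using Lemma \ref{null}(b), and then let $\rho\to0$.
\end{proof}

Any sequence $\e\to0$ has a subsequence along which the convergence in Lemma \ref{erg} holds almost everywhere for all $\mathcal F=F_n$. Fix $z_0$ outside the exceptional set. The curves $I(z(\min\{\tau,\tau_\e\}))$ take values in a compact subset of $h^q_I$, and each of their components is Lipschitz uniformly in $\e$. So they are precompact in $C([0,T],h^q_I)$.

Consider a further subsequence along which these curves converge and $\tau_\e\to\tau_*$. The limit solves \eqref{av} on $[0,\tau_*]$, so it equals $J$ there. Comparing points with equal angles, we see that
\[\dist(z(\tau_\e),K_1)^2\le|I(z(\tau_\e))-J(\tau_\e)|^\sim_p\to0.\]
Hence $\tau_\e=T$ for small $\e$ in this subsequence. We conclude that $\gamma(K_0\cap\{\tau_\e<T\})\to0$, and that $\sup_{\tau\le T}|I-J|^\sim_q\to0$ in measure on $K_0$. This proves (i).

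\subsection{Proof of assertion (ii)}
We may assume that $b$ depends only on $\varphi_1,\dots,\varphi_m$. By Lemma \ref{wp}, for almost every $z_0\in K_0$ the functions $J_1,\dots,J_m$ are positive on $[0,T]$. Let $\chi(I)$ be continuous, equal to $0$ if $\min_{n\le m}I_n\le\kappa$ and to $1$ if $\min_{n\le m}I_n\ge2\kappa$. By (i), $\chi(I(z(\tau)))\equiv1$ outside a set of initial data whose measure is small when $\kappa$ and then $\e$ are small. It remains to apply Lemma \ref{erg} to $\chi(I)b(\varphi)$.\qed

\subsection{Proof of Corollary \ref{cor}}
In both cases $\bar g$ is constant. The force contributes $dI_n(u)[f_0]$ to $F_n$. The actions and the Haar measures of the tori are invariant under translations in $x$, and $f_0$ has zero mean. So this contribution averages to zero.

1) Let $\mathcal J_m$ be the KdV integral with the leading term $\frac12\|u\|_m^2$. By the Gagliardo--Nirenberg inequality (cf.\ \cite{KuP}), for $m\le p$,
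\[\dot{\mathcal J}_m\le-\tfrac\nu2\|u\|^2_{m+1}+C(\|u\|_0),\qquad\|u\|_m^2\le4\mathcal J_m+C(\|u\|_0).\]
The norm $\|u\|_0$ stays bounded. Hence $\|u(\tau)\|_p\le C(T,\|u_0\|_p)$ for $\tau\le T$, uniformly in $\e$. Apply (i) with each rational $T'<T$. It follows that, almost surely, $J$ is bounded on $[0,\min\{\mathcal T,T\})$. Lemma \ref{wp} now gives $\mathcal T=\infty$.

2) The flows of the vector fields $d\Psi(u)u$ and $z$ dilate the symplectic form at the same rate. So their difference is a Hamiltonian field. Its contribution to $F_n$ is a derivative in $\varphi_n$ and has zero average. Thus $\langle F_n\rangle=-2\varkappa J_n$.\qed

\section{On the transport of Gaussian measures}

Here we prove Proposition \ref{dom}. Take $r$ from Lemma \ref{kato} for the ball $K$.

\subsection{Reduction to finite dimension}
Let $\mathbb L_M=P_{\le M}H^p$ and $D(y)=D_0(y)+\e c(y)y$. On $\mathbb L_M\times\mathbb R$ consider the system
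\begin{equation}\label{gal}
\dot y=\e^{-1}X(y),\quad\dot\ell=c(y),\qquad X(y)=-y_{xxx}+\e\nu y_{xx}+D(y)+\e P_{\le M}B(y).
\end{equation}
Its initial data are random: $\ell(0)$ is a standard Gaussian variable, and $y(0)=e^{\ell(0)}\sum_{|n|\le M}\sigma_n\xi_ne_n$. In the Gaussian version $\ell(\tau)=\bar g\tau$ is not an unknown, and all integrations in $\ell$ below are omitted. Let $\mathcal E_\tau$ be the event $\{y([0,\tau])\subset O_r\}$, and let $\gamma^M_\tau$ be the projection of $\gamma_\tau$ to $\mathbb L_M$.

\begin{proposition}\label{fin}
For each $\rho>0$ there is $C$ such that, for all large $M$, small $\e$, $\tau\le T$ and closed $\Sigma$,
\[\mathbf P(\mathcal E_\tau,\ y(\tau)\in\Sigma)\le\rho+C\gamma^M_\tau(\Sigma^{C\e}).\]
\end{proposition}

Let us deduce Proposition \ref{dom}. At the cost of a small probability, we restrict $\ell$ in \eqref{data} to an interval $[-L,L]$. Consider the map $z\mapsto z-\e P_{\le M}h(z)$ on $K\cap\mathbb L_M$. Since $h$ gains two derivatives, the trace norm of $dh$ is bounded. So this map is injective, and its Jacobian is at least $\frac12$. Since $2\alpha<2$, it changes $\sum|z_n|^2/\sigma_n^2$ by a bounded amount. Hence, for each fixed $\ell\in[-L,L]$, it sends the Gaussian measure restricted to $K$ to a measure which is at most $C(K,L)$ times that Gaussian measure.

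Therefore Proposition \ref{fin} also holds for the initial data $P_{\le M}\big(z_0-\e h(P_{\le M}z_0)\big)$, where $z_0$ has the law $\gamma$ restricted to $K$. Fix $\e$, and suppose that $z([0,\tau])\subset K$ and $z(\tau)\in\Sigma$. The Galerkin solutions converge in $C([0,\tau],H^p)$ to $z-\e h(z)$, because the nonlinearity in \eqref{y} is Lipschitz on $O_{4r}$. So for all large $M$ the event $\mathcal E_\tau$ occurs and $y(\tau)\in\Sigma^{C\e}$. Fatou's lemma and the weak convergence $\gamma^M_\tau\to\gamma_\tau$ give Proposition \ref{dom}.

It remains to prove Proposition \ref{fin}. Choose $L$ with $\mathbf P(|\ell(0)|>L)\le\rho/3$, and assume that $|\ell(0)|\le L$. Then $|\ell|\le L+CT$ up to time $\tau$ on $\mathcal E_\tau$.

\subsection{The case $\nu=0$}
Use the real coordinates $\mathbf x$ formed by $\ell$ and the real and imaginary parts of $\sqrt2e^{-\ell}y_n/\sigma_n$. The initial law is then the standard Gaussian measure $\mathcal N$.

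The field \eqref{gal} is the sum of two fields. The first rotates each $y_n$ with a speed that depends only on $\ell$ and the actions, so it preserves $\mathcal N$. The second has the components $e^{-\ell}B$ and $c$. Multiply it by a $C^1$ cutoff, which is a function of $\dist(y,K)^2$ and $\ell$. The cutoff equals one for $y\in O_r$, $|\ell|\le L+CT$, and vanishes unless $y\in O_{2r}$, $|\ell|\le L+CT+1$. Call the result $V$. Since $\frac12<\alpha<\zeta$, both $|V|$ and the Hilbert--Schmidt norm $\|dV\|_{HS}$ are bounded uniformly in $M$.

Put $\delta_V=\operatorname{div}V-V\cdot\mathbf x$. For a small fixed $\kappa>0$ the map $\mathrm{id}-\kappa V$ is a diffeomorphism, and
\[\det(1-\kappa\,dV)\ge\exp\big(-\kappa\operatorname{div}V-\kappa^2\|dV\|^2_{HS}\big).\]
Changing variables in $\int d\mathcal N=1$, we get $\int e^{-\kappa\delta_V}d\mathcal N\le C$.

Let $m_\tau$ be the density with respect to $\mathcal N$ of the law of the modified system, and let $\mathcal H=\int m_\tau\log m_\tau\,d\mathcal N$. Liouville's theorem and the entropy inequality give
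\[\dot{\mathcal H}=-\int\delta_Vm_\tau\,d\mathcal N\le\kappa^{-1}(\mathcal H+\log C).\]
So $\mathcal H\le C$ on $[0,T]$. For any $a>1$, the law of the system therefore gives a set $U$ mass at most $a\,\mathcal N(U)+(C+1)/\log a$. Taking $a$ large proves Proposition \ref{fin} for $\nu=0$.

\subsection{A boundary value problem in imaginary time}
Now let $\nu>0$. We will choose a large $N$, and then a small $\delta_*=\delta_*(N)$. Until the end of Lemma \ref{amp}, constants $C$ do not depend on $N$, $\delta_*$, $M$, $n$. For $n\ge N$ put
\[\delta_n(\tau)=\min\{\delta_*,\ \nu\tau/k_{n-1}\},\qquad\lambda_n(\tau)=k_n^3\delta_{n+1}=\min\{\delta_*k_n^3,\ \nu\tau k_n^2\}.\]
Then $\delta_n\le C/n$. Fix $N_1\ge N$ with $k_{N_1-1}\ge\nu T/\delta_*$, so that $\lambda_n=\nu\tau k_n^2$ for $n\ge N_1$. Put $E_n=1$ for $n<N_1$ and $E_n=e^{-\nu\tau k_n}$ for $n\ge N_1$. One checks directly that
\begin{equation}\label{gain}
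\max\big\{e^{-\lambda_{n+1}},\ e^{-k_n^3\delta_n},\ e^{-2\lambda_n}\big\}\le E_ne^{-\lambda_n}.
\end{equation}

For real $y\in\mathbb L_M$ and $N\le n\le M+1$, we look for a curve $Z:[-\delta_n,\delta_n]\to O_{4r}\cap\mathbb L_M^{\mathbb C}$ such that
\begin{equation}\tag{$\mathrm P_n$}
\begin{gathered}
\partial_sZ=iX(Z),\qquad P_{<n}Z(0)=P_{<n}y,\\
Z_m(-\delta_n)=Z_{-m}(\delta_n)=0\quad(m\ge n).
\end{gathered}
\end{equation}
Write $iX(Z)=-\Lambda Z+Y(Z)$, where $\Lambda$ is diagonal with entries $\Lambda_m=k_m^3+i\e\nu k_m^2$. The map $Y=i(D+\e P_{\le M}B)$ is bounded and Lipschitz on $O_{4r}$. We use the norm
\[[V]_n=\sup_{|s|\le\delta}e^{-k_n^3|s|}\|V(s)\|_p .\]

Let $j\in\{n,n+1\}$, and consider the linear equation $\partial_sV=-\Lambda V+f_1$ on $[-\delta,\delta]$. Prescribe the modes $|m|<j$ at $s=0$, the modes $m\ge j$ at $s=-\delta$, and the modes $m\le-j$ at $s=\delta$. Call the last two groups of values the end data. Then $V=V^0+\mathcal Gf_1$, where $V^0$ solves the problem with $f_1=0$ and $\mathcal G$ acts mode by mode.

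The low modes grow at a rate at most $k_n^3$. The high modes decay at a rate at least $k_n^3$ in the direction of integration. So Duhamel's formula gives
\begin{equation}\label{lin}
\begin{gathered}
[\mathcal Gf_1]_n\le3\delta[f_1]_n,\qquad[P_{<j}V^0]_n\le\|P_{<j}V(0)\|_p,\\
[P_{\ge j}V^0]_n\le e^{-k_n^3\delta}\|\text{end data}\|_p .
\end{gathered}
\end{equation}
On the modes $|m|\ge j$ the first bound also holds for the unweighted supremum norm.

\begin{lemma}\label{uni}
If $\delta_*$ is small, then $(\mathrm P_n)$ has at most one solution $Z^n$. The set of pairs $(\delta_n,P_{<n}y)$ for which it exists is open, and $Z^n$ depends smoothly on them. The function $Z^n(0)$ is real, and
\begin{equation}\label{tail}
\sup_s\|P_{\ge n}Z^n(s)\|_p\le C\e n^{-1-\zeta}.
\end{equation}
\end{lemma}

\begin{proof}
The difference $V$ of two solutions satisfies $[V]_n\le C\delta_*[V]_n$, so it vanishes. For the same reason the linearized problem has only the trivial solution. After rescaling $s$ to $[-1,1]$, the implicit function theorem applies. The curve $\overline{Z^n(-s)}$ is also a solution, so $Z^n(0)$ is real. Finally, $P_{\ge n}Z^n=\mathcal GP_{\ge n}Y(Z^n)$ and
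\[\|P_{\ge n}Y(Z)\|_p\le C\|P_{\ge n}Z\|_p+C\e n^{-\zeta}.\]
Since $\delta_n\le\min\{\delta_*,C/n\}$, this gives \eqref{tail}.
\end{proof}

Put $\eta_n=y_n-Z^n_n(0)$, and consider the conditions
\begin{equation}\tag{$\mathrm H_n$}
Z^n\text{ exists},\qquad k_n^p|\eta_n|\le n^{-\beta}e^{-\lambda_n}.
\end{equation}

\begin{lemma}\label{ind}
Let $N$ be large, $\delta_*$ small, and $y\in O_r\cap\mathbb L_M$ real. Then $Z^N$ exists. If $(\mathrm H_N),\dots,(\mathrm H_n)$ hold, then $Z^{n+1}$ exists. If all of $(\mathrm H_N),\dots,(\mathrm H_M)$ hold, then $\Delta^n=y-Z^n(0)$ satisfies
\begin{equation}\label{del}
\|\Delta^n\|_p\le Ce^{-\lambda_n},\qquad\|\Delta^n-\eta_ne_n-\bar\eta_ne_{-n}\|_p\le C(E_n+n^{-1})e^{-\lambda_n}.
\end{equation}
\end{lemma}

\begin{proof}
We have $P_{<N}y\in O_r$. If $\delta_*k_N^3$ is small, the map $Z\mapsto e^{-\Lambda s}P_{<N}y+\mathcal GY(Z)$ is a contraction of the ball of radius $r$ around this constant curve. So $Z^N$ exists and takes values in $O_{2r}$.

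Suppose inductively that $Z^n$ takes values in $O_{3r}$. On $[-\delta_{n+1},\delta_{n+1}]$ we seek $Z^{n+1}=Z^n+V$, where
\[V=V^0+\mathcal G\big(Y(Z^n+V)-Y(Z^n)\big)\]
and $j=n+1$. The low part of $V^0$ is
\[v^n(s)=\eta_ne^{-\Lambda_ns}e_n+\bar\eta_ne^{-\Lambda_{-n}s}e_{-n}.\]
Its end data cancel those of $Z^n$, so they have norm at most $Cn^{-1-\zeta}$ by \eqref{tail}. By \eqref{lin} and $(\mathrm H_n)$, $[V^0]_n\le Cn^{-\beta}e^{-\lambda_n}$.

In the ball $[V]_n\le2[V^0]_n$ we have $\sup\|V\|_p\le Cn^{-\beta}<r$, because $k_n^3\delta_{n+1}=\lambda_n$. So the contraction principle applies in this ball. Since $\delta_{n+1}\le C/n$, the solution satisfies
\begin{equation}\label{inc}
[Z^{n+1}-Z^n-v^n]_n\le Cn^{-1-\beta}e^{-\lambda_n}.
\end{equation}
The functions $v^j(s)$ are orthogonal for different $j$. Hence for $|s|\le\delta_{n+1}$,
\[\|Z^{n+1}(s)-Z^N(s)\|_p\le C\Big(\sum_{j\ge N}j^{-2\beta}\Big)^{1/2}+C\sum_{j\ge N}j^{-1-\beta}<r\]
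if $N$ is large. This closes the induction.

Finally, $Z^{M+1}(0)=y$, so $\Delta^n=\sum_{j=n}^M(Z^{j+1}-Z^j)(0)$. Now \eqref{del} follows from \eqref{inc}, orthogonality and \eqref{gain}.
\end{proof}

\subsection{Evolution of the remainders $\eta_n$}
Put $a_n=\partial B_n/\partial y_n$ and $b_n=\partial B_n/\partial y_{-n}$. By Lemma \ref{kato}, on $O_{4r}$ we have
\begin{equation}\label{ab}
\begin{gathered}
|a_n|+|b_n|\le Cn^{-\zeta},\\
|a_n(y)-a_n(y')|+|b_n(y)-b_n(y')|\le Cn^{-\zeta}\|y-y'\|_{p-1}.
\end{gathered}
\end{equation}
Along a solution of \eqref{gal} define $w_n=\sigma_n^{-1}e^{\lambda_n-\ell}\eta_n$. At $\tau=0$ we have $\delta_n=0$ and $\eta_n=y_n$, so $w_n(0)=\xi_n$.

\begin{lemma}\label{evo}
Suppose that on some time interval $y\in O_r$ and all the conditions $(\mathrm H_n)$ hold. Then, apart from finitely many moments of this interval,
\begin{equation}\label{w}
\dot w_n=\big(i\e^{-1}W_n(y)-\kappa_n+a_n(y)\big)w_n+b_n(y)\bar w_n+O\big(n^{\alpha-\zeta}(E_n+n^{-1})\big).
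\end{equation}
Here $\kappa_n=\nu k_n^2-\dot\lambda_n$ is non-negative, and vanishes for $n\ge N_1$.
\end{lemma}

\begin{proof}
We use the fast time $t$, and write $Z=Z^n$, $\Delta=\Delta^n$. The function $U=\partial_tZ-X(Z)$ solves the linearized equation $\partial_sU=-\Lambda U+dY(Z)U$. Let us find its data.

The low modes of $y$ and $Z(0)$ coincide. So $P_{<n}U(0)=P_{<n}(X(y)-X(Z(0)))$, and this has norm at most $C\|\Delta\|_p\le Ce^{-\lambda_n}$. For $m\ge n$, differentiate the relation $Z_m(t,-\delta_n)=0$ in $t$. At $s=-\delta_n$ this gives
\[U_m=(i\partial_t\delta_n-1)X_m(Z)=\e(i\partial_t\delta_n-1)B_m(Z).\]
The other end is similar. Since $|\partial_t\delta_n|\le\e\nu$, the end data have norm at most $C\e n^{-\zeta}$. By \eqref{lin} with $j=n$, we get $[U]_n\le Ce^{-\lambda_n}$.

By \eqref{tail},
\[\|P_{\ge n}dY(Z)U\|_p\le C\|P_{\ge n}U\|_p+C\e n^{-\zeta}\|U\|_p .\]
Applying \eqref{lin} to the high modes and using \eqref{gain}, we obtain
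\begin{equation}\label{U}
[P_{\ge n}U]_n\le C\e n^{-\zeta}\big(e^{-k_n^3\delta_n}+\delta_n[U]_n\big)\le C\e n^{-\zeta}(E_n+n^{-1})e^{-\lambda_n}.
\end{equation}

Now $\partial_t\eta_n=X_n(y)-X_n(Z(0))-U_n(0)$, and
\begin{align*}
X_n(y)-X_n(Z(0))={}&\big(iW_n(y)-\e\nu k_n^2+\e c(y)\big)\eta_n+O\big(\|\Delta\|_p|Z_n(0)|\big)\\
&+\e\,dB_n(y)\Delta+O\big(\e n^{-p-\zeta}\|\Delta\|_p^2\big).
\end{align*}
By \eqref{del},
\[dB_n(y)\Delta=a_n\eta_n+b_n\bar\eta_n+O\big(n^{-p-\zeta}(E_n+n^{-1})e^{-\lambda_n}\big).\]
By \eqref{gain}, \eqref{tail}, \eqref{del} and \eqref{U}, the other two error terms and $U_n(0)$ are all $O\big(\e n^{-p-\zeta}(E_n+n^{-1})e^{-\lambda_n}\big)$. Passing to $w_n$ and to the slow time gives \eqref{w}.
\end{proof}

Increase $N$ so that, with probability at least $1-\rho/3$,
\begin{equation}\label{log}
|\xi_n|\le\log n\quad\text{for all }n\ge N .
\end{equation}

\begin{lemma}\label{amp}
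Let $N$ be large, and assume \eqref{log} and $\mathcal E_\tau$. Then all $(\mathrm H_n)$ hold on $[0,\tau]$. For $N_1\le n\le M$,
\begin{equation}\label{mod}
|w_n(\tau)|^2=|\xi_n|^2\Big(1+2\int_0^\tau\Re a_n(y)\,d\tau'\Big)+O\big((n^{-2\zeta}+n^{\alpha-\zeta-1})\log^2n\big).
\end{equation}
\end{lemma}

\begin{proof}
As long as all $(\mathrm H_n)$ hold, \eqref{w} and Gronwall's lemma give $|w_n|\le C\log n$. Then
\[k_n^p|\eta_n|\le Cn^{-\alpha}(\log n)e^{-\lambda_n}\le\tfrac12n^{-\beta}e^{-\lambda_n},\]
provided that $N$ is large. This improved bound also holds at time zero. Suppose that it holds for all $n$ up to some moment. By Lemmas \ref{uni} and \ref{ind}, applied successively for $n=N,\dots,M$, each $Z^n$ exists and is continuous near that moment, and $(\mathrm H_n)$ persists there. So the conditions hold on all of $[0,\tau]$.

Let $n\ge N_1$. Then $\kappa_n=0$ and $\int_0^TE_n\,d\tau\le C/n$. So \eqref{w} implies
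\[|w_n(\tau)|^2-|\xi_n|^2=2\int_0^\tau\Re\big(a_n|w_n|^2+b_n\bar w_n^2\big)\,d\tau'+O(n^{\alpha-\zeta-1}\log n).\]
The same identity holds at all earlier times. In particular $|w_n|^2=|\xi_n|^2+O(n^{-\zeta}\log^2n)$ on $[0,\tau]$. Substituting this in the term with $a_n$ gives the main term of \eqref{mod}.

In the term with $b_n$, replace $b_n(y)$ by $\tilde b_n=b_n(P_{\le n}y)$. By \eqref{ab}, the error is $O(n^{-1-\zeta}\log^2n)$. We have $\|P_{\le n}\dot y\|_{p-1}\le C\e^{-1}n^2$, so $|d\tilde b_n/d\tau|\le C\e^{-1}n^{2-\zeta}$. Also
\[\frac d{d\tau}\bar w_n^2=-2i\e^{-1}k_n^3\bar w_n^2+O(\e^{-1}\log^2n).\]
One integration by parts gives $\int_0^\tau\tilde b_n\bar w_n^2\,d\tau'=O(n^{-1-\zeta}\log^2n)$. This proves \eqref{mod}.
\end{proof}

The errors in \eqref{mod} are summable in $n$. The coefficients $a_n$ need not be, and the next lemma deals with them.

\begin{lemma}\label{sup}
The random variable
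\[\Xi=\sup_{y\in O_r\cap\mathbb L_M}\Big|\sum_{n=N_1}^M\Re a_n(y)\,(|\xi_n|^2-1)\Big|\]
satisfies $\mathbf E\,\Xi\le C$, uniformly in $M$ and $\e$.
\end{lemma}

\begin{proof}
Let $\xi'_n$ be independent standard real Gaussian variables, independent of the $\xi_n$. By symmetrization \cite{LT},
\[\mathbf E\,\Xi\le C\,\mathbf E\sup_y\Big|\sum\xi'_n(|\xi_n|^2-1)\Re a_n(y)\Big|.\]
Given the $\xi_n$, the sum is a Gaussian process in $y$. Put $\mathcal S^2=\sum n^{-2\zeta}(|\xi_n|^2-1)^2$. By \eqref{ab}, the values of the process have standard deviation at most $C\mathcal S$, and its increments have standard deviation at most $C\mathcal S\|y-y'\|_{p-1}$.

By the Sudakov--Fernique inequality \cite{LT}, we may compare it with $C\mathcal S$ times the isonormal process of $H^{p-1}$. The supremum of the latter over a ball of $H^p$ has expectation at most $C(\sum n^{-2})^{1/2}$. Hence $\mathbf E\,\Xi\le C\,\mathbf E\mathcal S\le C$, because $2\zeta>1$.
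\end{proof}

\subsection{End of the proof of Proposition \ref{fin}}
The numbers $N$, $\delta_*$, $N_1$ are now fixed, and constants may depend on them. Let $M\ge N_1$. Define $\Theta:\mathbb L_M\to\mathbb L_M$ by
\[(\Theta y)_n=y_n\quad(1\le n<N_1),\qquad(\Theta y)_n=y_n-Z^n_n(0)\quad(N_1\le n\le M),\]
where $Z^n_n(0)$ is replaced by zero if $(\mathrm P_n)$ has no solution. For fixed $\tau$, the subtracted term is a Borel function of $y_1,\dots,y_{n-1}$. So $\Theta$ is a bijection, and by Fubini's theorem it preserves the Lebesgue measure. By \eqref{tail}, $\|\Theta y-y\|_p\le C\e$.

Consider the probability density
\[G_\tau(y,\ell)=\frac{e^{-\ell^2/2}}{\sqrt{2\pi}}\prod_{n=1}^M\frac{e^{-|y_n|^2/s_n^2}}{\pi s_n^2},\qquad s_n=\sigma_ne^{\ell-\nu\tau k_n^2}.\]
Its $y$-marginal is $\gamma_\tau^M$, and $G_0$ is the density of the initial data. The rotations in \eqref{gal} are divergence free, so the divergence of that system is
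\[2\sum_{n=1}^M\big(c(y)-\nu k_n^2+\Re a_n(y)\big)+dc(y)y .\]
The last term is bounded. Let $\mathcal D$ be the Jacobian of the time-$\tau$ map. The terms $c-\nu k_n^2$ in $\log\mathcal D$ cancel exactly the change of the normalizing factors $\pi s_n^2$.

Assume $\mathcal E_\tau$, $|\ell(0)|\le L$ and \eqref{log}. The finitely many modes $n<N_1$ contribute a bounded amount. Using \eqref{mod}, we get
\begin{align*}
\log\frac{\mathcal D\,G_\tau(\Theta y(\tau),\ell(\tau))}{G_0(y(0),\ell(0))}
&\ge-C+\sum_{n=N_1}^M\Big(2\int_0^\tau\Re a_n\,d\tau'+|\xi_n|^2-|w_n(\tau)|^2\Big)\\
&\ge-C-2\int_0^\tau\sum_{n=N_1}^M\Re a_n(y)\,(|\xi_n|^2-1)\,d\tau'\\
&\ge-C-2T\,\Xi .
\end{align*}
By Lemma \ref{sup}, $\Xi\le C/\rho$ outside an event of probability $\rho/3$. Altogether we have discarded events of total probability at most $\rho$. On the rest of $\mathcal E_\tau$ we change variables by the flow, and then by $\Theta$. This gives
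\[\mathbf P(\mathcal E_\tau,\ y(\tau)\in\Sigma)\le\rho+C\iint_{y\in\Sigma\cap\mathbb L_M}G_\tau(\Theta y,\ell)\,dy\,d\ell\le\rho+C\gamma^M_\tau(\Sigma^{C\e}).\]
Proposition \ref{fin} is proved, and with it Proposition \ref{dom} and Theorem \ref{main}.\qed

\end{document}
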